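\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,enumerate}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Aone}{\mathbb{A}^1}
\newcommand{\Pone}{\mathbb{P}^1}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\rt}{\rightarrow}
\newcommand{\Ass}{\operatorname{Ass}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\rank}{\operatorname{rank}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{para}[theorem]{}
\newtheorem{question}[theorem]{Question}
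\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Local cohomology of flat extensions]{On Hochster's question on local cohomology of flat extensions with regular fiber}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 13D45; Secondary 13N10, 14B15}
\keywords{local cohomology, associated primes, holonomic modules}

\begin{abstract}
Let $(A,\m)$ be a Noetherian local ring, let $S$ be a flat $A$-algebra with regular closed fiber and let $I$ be an ideal of $S$. Hochster asked whether only finitely many associated primes of $H^i_I(S)$ contain $\m$. We show that the answer is no, even when $S$ is a polynomial ring in one variable over a Cohen-Macaulay isolated singularity and $\dim A/(I\cap A)=3$. We prove that the answer is yes when $\dim A/(I\cap A)\leq 2$ and $S$ is either smooth over $A$ or a local extension containing $\QQ$.
\end{abstract}

\maketitle

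\section{Introduction}
All commutative rings in this paper are Noetherian. If $S$ is an $A$-algebra and $I$ is an ideal of $S$, then $I\cap A$ stands for the contraction of $I$. The residue field at a prime $\q$ is written $k(\q)$.

For a regular ring $S$, the set $\Ass_S H^i_I(S)$ is known to be finite for all $I$ and $i$ in the following cases, among others:
\begin{enumerate}[\rm(i)]
\item $S$ has prime characteristic (Huneke and Sharp \cite{HS}).
\item $S$ contains a field of characteristic zero, and is local or of finite type over that field (Lyubeznik \cite{L1}).
\item $S$ is smooth over $\ZZ$ (Bhatt, Blickle, Lyubeznik, Singh and Zhang \cite{BBLSZ}).
\end{enumerate}
For singular rings the set can be infinite, see \cite{Si,Kat,SS}. Recently Ma \cite{Ma} showed that this also happens for ramified regular local rings, and Bhatt and Ma \cite{BM} found local cohomology modules with non-closed support.

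One may still hope for finiteness along a fiber when all the singularities come from the base. The following question of Hochster is the subject of \cite{N2}.

\begin{question}\label{question}
Let $(A,\m)$ be a local ring and let $S$ be a flat $A$-algebra such that $S/\m S$ is regular. Is $V(\m S)\cap \Ass_S H^i_I(S)$ finite for every ideal $I$ of $S$ and every $i$?
\end{question}

The basic cases are polynomial and power series rings over $A$. For these, N\'u\~nez-Betancourt \cite{N2} gave a positive answer when $\dim A/(I\cap A)\leq 1$; see also \cite{N1} for base rings of dimension at most one. Robbins \cite{R1} treated normal isolated singularities of dimension two and three in characteristic zero. For her sequel \cite{R2}, see Remark \ref{robbins}.

We answer Question \ref{question}, and we find the exact value of $\dim A/(I\cap A)$ at which the answer changes for smooth algebras. The positive half is

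\begin{theorem}\label{main}
Let $(A,\m)$ be a local ring and let $S$ be an $A$-algebra. Assume one of the following:
\begin{enumerate}[\rm(a)]
\item $S$ is smooth over $A$.
\item $A$ contains $\QQ$, the ring $S$ is local, $A\rt S$ is flat and local, and $S/\m S$ is regular.
\end{enumerate}
If $I$ is an ideal of $S$ with $\dim A/(I\cap A)\leq 2$, then $V(\m S)\cap\Ass_S H^i_I(S)$ is finite for all $i$.
\end{theorem}

Note that (a) puts no condition on the dimension, the singularities or the characteristic of $A$. Our second theorem shows that Question \ref{question} has a negative answer, and that $2$ cannot be replaced by $3$ in either (a) or (b).

\begin{theorem}\label{main-2}
Let $K$ be an algebraically closed field. There is a standard graded Cohen-Macaulay normal domain $A$ of dimension four over $K$, regular away from its homogeneous maximal ideal $\m$, with the following properties.
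\begin{enumerate}[\rm(1)]
\item There is an ideal $I$ of $A[z]$ with $\dim A_\m/(I\cap A)A_\m=3$ such that $(\m,z-\lambda)$ is associated to $H^3_I(A[z])$ for infinitely many $\lambda\in K$.
\item There is an ideal $I'$ of $S'=A_\m[[u,v]]$ with $\dim A_\m/(I'\cap A_\m)=3$ such that $(\m,v-\lambda u)$ is associated to $H^3_{I'}(S')$ for infinitely many $\lambda\in K$.
\end{enumerate}
If $K$ has characteristic zero then $A$ has rational singularities.
\end{theorem}

Apply (i) and (ii) to a finite affine cover of $\Spec(A)\setminus\{\m\}$. We see that every local cohomology module of this ring $A$ has finitely many associated primes. So \emph{this finiteness property does not pass from $A$ to $A[z]$}. Over a local base of dimension two nothing of the kind can happen:

\begin{corollary}\label{cor}
Let $A$ be any local ring of dimension at most two and let $S$ be a smooth $A$-algebra. Then $\Ass_S H^i_I(S)$ is finite for all $I$ and $i$.
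\end{corollary}

Taking for $A$ a ramified regular local ring, we get ramified regular rings of arbitrarily large dimension for which finiteness holds, in contrast with \cite{Ma}.

The idea behind Theorem \ref{main} comes from Puthenpurakal's paper \cite{P} on injective resolutions. He uses the sequence relating $H^c_P(M)$, $H^c_P(M)_f$ and $H^{c+1}_{(P,f)}(M)$ to show that, in the last non-vanishing degree, local cohomology is governed by its localization at a generic point. He then plays this against holonomicity. He also bounds lengths at closed points by the growth of the Bernstein filtration on \v{C}ech modules.

We use both devices in the direction of the base ring. When $\dim A/(I\cap A)=2$, the only obstruction to finiteness is $H^2_\m(H^{i-1}_I(S))$. This module sits in the last degree, so it is a quotient of a module living over the generic points of a curve in $\Spec(A)$. Holonomicity is available over those points, and a growth estimate carries it to the closed fiber.

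Our results leave some special cases undecided. These include base rings $A$ of dimension exactly three, and power series rings in positive residue characteristic with $\dim A/(I\cap A)=2$.

The paper is arranged as follows. Section two fixes notation and recalls facts on holonomic modules. Section three contains the two lemmas on which Theorem \ref{main} rests, and that theorem is proved in section four. The example is constructed in section five. Corollary \ref{cor} is proved in section six.

\section{Preliminaries}
Here we introduce the rings of differential operators that we use, and a class of modules with finitely many associated primes.

\begin{para}\label{setup}\textit{Setup:}\\
Let $(A,\m,K)$ be a local ring. We work in one of two settings.
\begin{enumerate}
\item[(P)] $S=A[X_1,\ldots,X_n]$.
\item[(F)] $A$ is complete and contains $\QQ$, and $S=A[[X_1,\ldots,X_n]]$.
\end{enumerate}
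Let $D=\bigoplus_\beta S\partial^{[\beta]}$ be the ring of differential operators generated by $S$ and the divided powers $\partial^{[\beta]}$, where $\partial^{[\beta]}X^\alpha=\binom{\alpha}{\beta}X^{\alpha-\beta}$. The ring $A$ is central in $D$.

If $M$ is a $D$-module and $f\in S$, then $M_f$ is naturally a $D$-module and $M\rt M_f$ is $D$-linear. Hence \v{C}ech complexes are complexes of $D$-modules. It follows that the exact sequence
\begin{equation}\label{les}
\cdots\rt H^i_\fb(M)\rt H^i_\fb(M)_f\rt H^{i+1}_{(\fb,f)}(M)\rt\cdots
\end{equation}
and the spectral sequence
\begin{equation}\label{ss}
E_2^{r,s}=H^r_\fa(H^s_\fb(M))\Longrightarrow H^{r+s}_{\fa+\fb}(M)
\end{equation}
are $D$-linear. For a prime $\q$ of $A$ we put
\[
M_\q=M\otimes_A A_\q,\qquad S(\q)=S\otimes_A k(\q),\qquad D(\q)=D\otimes_A k(\q).
\]
\end{para}

\begin{para}\label{hol}\textit{Holonomic modules on the fibers:}\\
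Let $\q$ be a prime of $A$ with $\dim A/\q\leq 1$.

In setting (P), let $F_j$ be the $A$-span of the $X^\alpha\partial^{[\beta]}$ with $|\alpha|+|\beta|\leq j$. This is the Bernstein filtration of $D$. A $D(\q)$-module $L$ is \emph{holonomic} if it is the union of an ascending chain of $k(\q)$-subspaces $L_j$ with $F_iL_j\subseteq L_{i+j}$ and $\dim L_j=O(j^n)$.

In setting (F) we have $S(\m)=K[[X]]$. If $\dim A/\q=1$, the normalization $V$ of $A/\q$ is a complete discrete valuation ring, finite over $A$. With $\pi$ a uniformizer of $V$, we have $S(\q)=V[[X]][1/\pi]$. In both cases $S(\q)$ is regular, and its maximal ideals have height $n$ and residue fields finite over $k(\q)$. So the theory of \cite{MN} applies. A finitely generated $D(\q)$-module $L$ is \emph{holonomic} if $\dim\gr L\leq n$ for a good filtration relative to the order filtration. Equivalently, $\Ext^j_{D(\q)}(L,D(\q))=0$ for $j\neq n$. In this case the right module $L^*=\Ext^n_{D(\q)}(L,D(\q))$ is holonomic and $L^{**}\cong L$.

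In both settings the following hold.
\begin{enumerate}[\rm(1)]
\item $S(\q)_f$ is holonomic for every $f\in S$.
\item A holonomic module has finite length, and its subquotients are holonomic.
\end{enumerate}
For (P), over an arbitrary field, see \cite{Bav} or \cite[\S 3]{L2}. For (F) see \cite[\S\S 1, 3]{MN}.
\end{para}

\begin{para}\label{filt}\textit{Filtered modules:}\\
By a \emph{chain} in a module $M$ we mean a well-ordered ascending family of submodules $M_\alpha$ which starts at $0$, has union $M$, and satisfies $M_\gamma=\bigcup_{\alpha<\gamma}M_\alpha$ at limit ordinals $\gamma$. Its \emph{factors} are the modules $M_{\alpha+1}/M_\alpha$. Given a set $\Sigma$ of modules, we call $M$ \emph{$\Sigma$-filtered} if it has a chain whose non-zero factors are isomorphic to members of $\Sigma$. We record three elementary facts.
\begin{enumerate}[\rm(1)]
\item A module having a chain with $\Sigma$-filtered factors is $\Sigma$-filtered.
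\item A chain in $M$ induces the chain $((M_\alpha\cap M'')+M')/M'$ in a subquotient $M''/M'$. Its factors are subquotients of the original factors. So if $\Sigma$ consists of simple modules, then subquotients of $\Sigma$-filtered modules are $\Sigma$-filtered.
\item If a $D$-module $M$ is $\Sigma$-filtered, then $\Ass_S M\subseteq\bigcup_{L\in\Sigma}\Ass_S L$. This follows by transfinite induction.
\end{enumerate}
We call a $D$-module \emph{tame} if it is $\Sigma$-filtered for a \emph{finite} set $\Sigma$ of simple $D(\m)$-modules. This is a variant of the $\Sigma$-finite modules of \cite{N2}.
\end{para}

\begin{proposition}\label{tame}
Subquotients and extensions of tame modules are tame. A tame module has finitely many associated primes over $S$.
\end{proposition}
\begin{proof}
The first assertion follows from \ref{filt}(1) and (2). Let $L$ be a simple $D$-module and let $P\in\Ass_S L$. Then $H^0_P(L)$ is a non-zero $D$-submodule, so it equals $L$. Thus every associated prime of $L$ contains $P$. By symmetry $\Ass_S L=\{P\}$. Now use \ref{filt}(3).
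\end{proof}

\section{Two lemmas}
We keep the setup of \ref{setup}. The first lemma describes local cohomology over a generic point of its support in the base. For $\q=\m$ the argument is that of \cite{N2}.

\begin{lemma}\label{lemma1}
Let $\q$ be a prime of $A$ with $\dim A/\q\leq 1$. Let $\fb$ be an ideal of $S$ such that $\fb S_\q$ contains a power of $\q$. Then there is a finite set $\Sigma$ of simple holonomic $D(\q)$-modules such that $H^i_\fb(S)_\q$ is $\Sigma$-filtered for all $i$.
\end{lemma}
\begin{proof}
We work with $D_\q$-modules. Fix a finite generating set of $\fb$, and let $f$ run over the products of its subsets. Let $\Sigma$ be the set of composition factors of the modules $S(\q)_f$. By \ref{hol} it is finite and consists of holonomic modules.

The $A_\q$-module $N^s=H^s_\q(A_\q)$ is $\q$-torsion, so it is $\{k(\q)\}$-filtered. As $S_f$ is flat over $A$, the module $N^s\otimes_A S_f$ is $\{S(\q)_f\}$-filtered. Hence it is $\Sigma$-filtered. Also $N^s\otimes_A S=H^s_\q(S_\q)$. So the \v{C}ech complex and \ref{filt}(2) show that each $H^r_\fb(H^s_\q(S_\q))$ is $\Sigma$-filtered. By \eqref{ss}, the same is true of $H^i_{\fb+\q S}(S_\q)=H^i_\fb(S)_\q$.
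\end{proof}

The second lemma passes from the generic point of a curve to the closed point. Its last step is the comparison of lattices familiar from the Brauer--Nesbitt theorem. The use of duality in setting (F) is modeled on the standard proof that holonomic modules extend from open sets, see \cite[\S 3.1]{HTT}.

\begin{lemma}\label{lemma2}
Let $\q$ be a prime of $A$ with $\dim A/\q=1$ and let $L$ be a simple holonomic $D(\q)$-module. Then there is a finite set $\Sigma_L$ of simple $D(\m)$-modules such that every $\m$-torsion subquotient of the $D$-module $L$ is $\Sigma_L$-filtered.
\end{lemma}
\begin{proof}
Put $B=A/\q$ and fix $b\in\m\setminus\q$, so that $k(\q)=B_b$. We first find a non-zero finitely generated $D$-submodule $N$ of $L$ such that $N/\m N$ has finite length over $D$.

\textit{Case 1: Setting} (P).\\
Take $0\neq x\in L$, and put $N=Dx$ and $N_j=F_jx$. Each $N_j$ is a finitely generated torsion-free $B$-module. If $x\in L_{j_0}$ in the notation of \ref{hol}, then $N_j\subseteq L_{j+j_0}$. So $\rank_B N_j=O(j^n)$. Since $B$ is a one-dimensional local domain, the formula for the multiplicity with respect to $b$ gives
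\[
\dim_K N_j/\m N_j\ \leq\ \ell_B(N_j/bN_j)\ =\ \ell_B(B/bB)\cdot\rank_B N_j\ =\ O(j^n).
\]
The images of the $N_j$ in $N/\m N$ therefore show that $N/\m N$ is a holonomic $D(\m)$-module. So it has finite length.

\textit{Case 2: Setting} (F).\\
Let $V$ and $\pi$ be as in \ref{hol} and put $D_V=D\otimes_A V$. Then $D_V[1/\pi]=D(\q)$, and $\gr D_V=V[[X]][\xi_1,\ldots,\xi_n]$ is regular of dimension $2n+1$. We use standard properties of good filtrations, see \cite[Appendix D]{HTT}.

Choose a finitely generated right $D_V$-module $G$ with $G[1/\pi]=L^*$. Put $N'=\Ext^n_{D_V}(G,D_V)$. Then $N'[1/\pi]\cong L^{**}\cong L$. Let $N$ be the image of $N'$ in $L$. It is non-zero. It is finitely generated over $D_V$, and hence over $D$.

For suitable good filtrations, $\gr N'$ is a subquotient of $\Ext^n_{\gr D_V}(\gr G,\gr D_V)$. So $\gr N'$ and $\gr N$ are supported at primes of height at least $n$. Let $P$ be a prime of height $n$. On modules satisfying this support condition, the length of $(\gr -)_P$ is finite, independent of the good filtration, and additive. Apply this to
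\[
0\rt N\xrightarrow{\ \pi\ }N\rt N/\pi N\rt 0.
\]
We find that $\gr(N/\pi N)$ is supported at primes of height at least $n+1$, so it has dimension at most $n$. As $V/\pi V$ is finite over $K$, the module $N/\pi N$ is holonomic over $D(\m)$. Finally $\m N=\pi^eN$ for some $e$. So $N/\m N$ has finite length.

In either case let $\Sigma_L$ be the set of composition factors of $N/\m N$. Since $A$ is central, $\m^sN/\m^{s+1}N$ is a quotient of a finite direct sum of copies of $N/\m N$. Since $\q N=0$, we have $\m^sN\subseteq bN$ for large $s$. Thus $N/bN$ is $\Sigma_L$-filtered. As $L$ is simple over $D(\q)$, we have $L=N_b=\bigcup_s b^{-s}N$. Hence $L/N$ is $\Sigma_L$-filtered.

Now let $M''/M'$ be a non-zero $\m$-torsion subquotient of $L$. Then $M'\neq 0$, because $b$ acts injectively on $L$. So $M'_b=L$. As $N$ is finitely generated, $b^sN\subseteq M'$ for some $s$. Therefore $M''/M'$ is a subquotient of $L/b^sN\cong L/N$. By \ref{filt}(2) it is $\Sigma_L$-filtered.
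\end{proof}

\section{Proof of Theorem \ref{main}}
We first prove a stronger statement for polynomial and power series rings.

\begin{proposition}\label{key}
In either setting of \ref{setup}, let $I$ be a proper ideal of $S$ with $\dim A/(I\cap A)\leq 2$. Then $H^j_\m(H^i_I(S))$ is tame for all $i$ and $j$.
\end{proposition}
\begin{proof}
Put $J=I\cap A$ and $M^i=H^i_I(S)$. Choose $a,b\in\m$ such that $(J,a,b)$ is $\m$-primary. As $M^i$ is $J$-torsion, we have $H^j_\m(M^i)=H^j_{(a,b)}(M^i)$. This vanishes for $j>2$.

\textit{Case 1:} $j=2$.\\
Put $H=H^{i+1}_{(I,a)}(S)$. By \eqref{les}, $H^1_{(a)}(M^i)$ is a submodule of $H$. Moreover
\[
H^2_{(a,b)}(M^i)=H^1_{(b)}\bigl(H^1_{(a)}(M^i)\bigr)
\]
is a quotient of $H^1_{(a)}(M^i)_b$. So $H^2_\m(M^i)$ is a subquotient of the $D$-module $H_b$.

We have $\dim A/(J,a)\leq 1$. Let $\q_1,\ldots,\q_r$ be the non-maximal primes containing $(J,a)$; possibly $r=0$. Each $\q_l$ is minimal over $(J,a)$ and has $\dim A/\q_l=1$. They correspond to the primes of the Artinian ring $(A/(J,a))_b$. As $H$ is $(J,a)$-torsion, we get
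\[
H_b=H_{\q_1}\oplus\cdots\oplus H_{\q_r}.
\]
By Lemma \ref{lemma1}, $H_b$ is $\Sigma$-filtered for a finite set $\Sigma$, each member of which is a simple holonomic $D(\q_l)$-module for some $l$.

Consider the induced chain in $H^2_\m(M^i)$. Its factors are $\m$-torsion subquotients of members of $\Sigma$. By Lemma \ref{lemma2} they are all filtered by the one finite set $\bigcup_{L\in\Sigma}\Sigma_L$. So $H^2_\m(M^i)$ is tame, by \ref{filt}(1).

\textit{Case 2:} $j\leq 1$.\\
The spectral sequence $H^j_\m(M^i)\Rightarrow H^{i+j}_{I+\m S}(S)$ has a tame abutment, by Lemma \ref{lemma1} with $\q=\m$. So each $E_\infty^{j,i}$ is tame. Only the columns $j=0,1,2$ can be non-zero. Hence $H^1_\m(M^i)=E_\infty^{1,i}$, and there is an exact sequence
\[
0\rt E_\infty^{0,i}\rt H^0_\m(M^i)\rt H^2_\m(M^{i-1}).
\]
We conclude by Case 1 and Proposition \ref{tame}.
\end{proof}

The following standard observation reduces smooth algebras to polynomial rings.

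\begin{proposition}\label{smooth}
Let $R$ be a polynomial ring over $A$ and let $S=R/\fa$ be smooth over $A$. Let $I$ be an ideal of $S$, with preimage $\fb$ in $R$. Then the preimage of every prime in $\Ass_S H^i_I(S)$ lies in $\Ass_R H^j_\fb(R)$ for some $j$.
\end{proposition}
\begin{proof}
We may localize at an element of $R$ outside the given prime. So we may assume that $\fa$ is generated by a regular sequence $T_1,\ldots,T_c$. By formal smoothness, the map from the $\fa$-adic completion $\widehat R$ onto $S$ has a ring section. This gives $\widehat R\cong S[[T_1,\ldots,T_c]]$ and $\fb\widehat R=(I,T_1,\ldots,T_c)$. Since local cohomology with support in $\fb$ is $\fa$-torsion,
\[
H^{i+c}_\fb(R)\cong H^{i+c}_{\fb}(\widehat R)\cong H^i_I\bigl(H^c_{(T)}(\widehat R)\bigr)\cong\bigoplus_{\alpha_1,\ldots,\alpha_c\geq 1}H^i_I(S)\,T^{-\alpha}.
\]
The summand with $\alpha=(1,\ldots,1)$ is an $R$-submodule isomorphic to $H^i_I(S)$.
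\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $I\neq S$. The set in question is $\Ass_S H^0_\m(H^i_I(S))$. In settings (P) and (F) it is finite, by Propositions \ref{key} and \ref{tame}. Case (a) follows from setting (P) and Proposition \ref{smooth}, since $\fb\cap A=I\cap A$ and only finitely many $H^j_\fb(R)$ are non-zero.

In case (b) we reduce to setting (F); compare \cite{N2}. Write $\widehat A=K[[Z]]/\mathfrak c$, where $K$ is a coefficient field and $Z$ is a finite set of variables. In characteristic zero, $K$ extends to a coefficient field $K'$ of $\widehat S$. Put $A'=K'[[Z]]/\mathfrak cK'[[Z]]$. Its maximal ideal is $\m A'$.

Sending $X_1,\ldots,X_n$ to lifts of a regular system of parameters of $S/\m S$ gives a map $A'[[X]]\rt\widehat S$ which is an isomorphism modulo $\m$. It is surjective by completeness. Its kernel $\mathfrak k$ satisfies $\mathfrak k=\m\mathfrak k$, because $\widehat S$ is flat over $A$. So $\widehat S\cong A'[[X]]$. Also
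\[
\dim A'/(I\widehat S\cap A')\leq\dim A'/(I\cap A)A'\leq 2.
\]
Hence $H^0_\m(H^i_I(S))\otimes_S\widehat S$ has finitely many associated primes. By faithful flatness, every associated prime of $H^0_\m(H^i_I(S))$ is the contraction of one of them.
\end{proof}

\section{Proof of Theorem \ref{main-2}}
In this section $K$ is algebraically closed. We start from a family of line bundles over $\Pone$ which is torsion at infinitely many points. Jumping of this kind is a familiar source of infinite sets of primes; roots of unity play a similar role in \cite{SS}, and see also \cite{BM}. We place the whole family inside one cone. We then use the graph embedding of $D$-module theory to turn its parameter into the polynomial variable $z$.

\begin{para}\textit{A rational surface:}\\
The plane cubics which are not integral form a closed subset of dimension $7$ in $\mathbb P^9$. So a general pencil of cubics has only integral members, and it has nine distinct base points. Let $Y$ be the blow-up of $\mathbb P^2$ at these points. Let $\psi\colon Y\rt\Pone$ be the morphism whose fibers $Y_\lambda$ are the members of the pencil.

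Let $E_1,E_2$ be two of the exceptional curves. They are disjoint sections of $\psi$, with $E_l^2=K_Y\cdot E_l=-1$. Put $\PP=\OO_Y(E_1-E_2)$. This bundle has degree zero on the fibers, and Riemann--Roch gives $\chi(Y,\PP^j)=1-j^2$.

Fix $\Aone=\Spec K[t]\subset\Pone$. For any scheme over $\Pone$, a superscript $\circ$ will denote the part lying over $\Aone$.
\end{para}

\begin{proposition}\label{jump}
For infinitely many $\lambda\in K$, the $K[t]$-module $\bigoplus_{j\geq 1}H^1(Y^\circ,\PP^j)$ contains a non-zero element killed by $t-\lambda$.
\end{proposition}
\begin{proof}
A line bundle of degree zero on an integral plane cubic has $h^0=h^1$, and this number is non-zero only when the bundle is trivial.

Let $j\geq 1$. If $\PP^j$ were trivial on the generic fiber, then $j(E_1-E_2)$ would be linearly equivalent to an integer combination of fibers. Its self-intersection would then be $0$, whereas it is $-2j^2$. So the torsion-free sheaf $\psi_*\PP^j$ is zero, and $R^1\psi_*\PP^j$ has finite length. By the Leray spectral sequence this length is $j^2-1$.

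For each prime number $\ell$, choose a point $\lambda_\ell$ in the support of $R^1\psi_*\PP^\ell$. Top cohomology commutes with base change, so $H^1(Y_{\lambda_\ell},\PP^\ell)\neq 0$. Thus $\PP^\ell$ is trivial on $Y_{\lambda_\ell}$.

On the other hand, $\PP$ is not trivial on any fiber. Indeed its restriction is $\OO(p_1-p_2)$, with $p_1\neq p_2$ smooth points of the cubic. A trivialization would give a finite morphism of degree one to $\Pone$, hence an isomorphism, and this is impossible in arithmetic genus one.

So the restriction of $\PP$ to $Y_{\lambda_\ell}$ has order exactly $\ell$. The points $\lambda_\ell$ are therefore distinct, and all but at most one lie in $\Aone$. Since $H^1(Y^\circ,\PP^\ell)=\Gamma(\Aone,R^1\psi_*\PP^\ell)$, the result follows.
\end{proof}

\begin{para}\label{ring}\textit{The ring $A$:}\\
Let $T=\Spec_Y\bigoplus_{j\geq 0}\PP^{-j}$ be the total space of $\PP$. Let $W\rt Y$ be the $\Pone$-bundle obtained from $T$ by adding a section at infinity. We identify $Y$ with the zero section, which is a Cartier divisor in $W$. The smooth projective threefold $W$ has $H^r(W,\OO_W)=H^r(Y,\OO_Y)=0$ for $r>0$.

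Let $\LL$ be a high power of an ample line bundle on $W$. Then
\[
A=\bigoplus_{d\geq 0}H^0(W,\LL^d)
\]
is a standard graded normal domain of dimension four. By Serre vanishing and duality we may assume that $H^r(W,\LL^d)=0$ for $r=1,2$ and all $d\in\ZZ$, and for $r=3$ and $d\geq 0$. Recall that $H^{r+1}_\m(A)=\bigoplus_d H^r(W,\LL^d)$ for $r\geq 1$. So $A$ is Cohen-Macaulay with negative $a$-invariant.

Put $U=\Spec(A)\setminus\{\m\}$. The projection $\rho\colon U\rt W$ is a $\mathbb G_m$-bundle, with $\rho_*\OO_U=\bigoplus_{d\in\ZZ}\LL^d$. In particular $U$ is smooth. In characteristic zero, $A$ has rational singularities by the criterion of Flenner and Watanabe \cite{W}.

Put $C=\rho^{-1}(Y)$. We regard $T$, $W$, $U$ and $C$ as schemes over $\Pone$ through $\psi$. Thus $t$ is a regular function on $U^\circ$.
\end{para}

\begin{proof}[Proof of Theorem \ref{main-2}]
(1) Put $S=A[z]$. Let $Z$ be the intersection of $U\times\Aone$ with the graph of the morphism $C\rt\Pone$. It is closed in $U\times\Aone=\Spec(S)\setminus V(\m S)$. It lies in the open set $U^\circ\times\Aone$, where it is cut out of $C^\circ\times\Aone$ by the function
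\[
w=z-t.
\]
So $Z\cong C^\circ$ is irreducible. Let $I$ be the prime ideal of its closure in $\Spec(S)$.

For each $\lambda\in K$, the set $Z$ contains $\rho^{-1}(Y_\lambda)\times\{\lambda\}$, whose closure contains the point $(\m,z-\lambda)$. Hence $V(I)=Z\cup V(\m S)$. The ideal $I\cap A$ is the homogeneous prime defining the cone over $Y$, and this cone has dimension three. Since $Z$ is locally defined by two equations, $H^3_I(S)$ is $\m$-torsion.

Put $N^r=H^r_{C^\circ}(U^\circ,\OO)$. Using $w$ as the coordinate on $U^\circ\times\Aone$, we have $Z=C^\circ\times\{0\}$. Excision and flat base change give an exact sequence
\[
N^2[w]\rt N^2[w,w^{-1}]\rt H^3_Z(U\times\Aone,\OO)\rt N^3[w]\rt N^3[w,w^{-1}].
\]
The first and last maps are injective. Thus
\begin{equation}\label{graph}
H^3_Z(U\times\Aone,\OO)\cong N^2[w,w^{-1}]/N^2[w],\qquad\text{with $z$ acting as $w+t$.}
\end{equation}

Since $\rho$ is affine, the $K[t]$-module $N^2$ has $H^2_{Y^\circ}(W^\circ,\OO)=H^2_{Y^\circ}(T^\circ,\OO)$ as a direct summand. For every $r$, the restriction map
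\[
H^r(T^\circ,\OO)=\bigoplus_{j\leq 0}H^r(Y^\circ,\PP^j)\longrightarrow H^r(T^\circ\setminus Y^\circ,\OO)=\bigoplus_{j\in\ZZ}H^r(Y^\circ,\PP^j)
\]
is the obvious inclusion. So this summand is $\bigoplus_{j\geq 1}H^1(Y^\circ,\PP^j)$. By Proposition \ref{jump}, for infinitely many $\lambda$ there is a non-zero $\xi\in N^2$ with $(t-\lambda)\xi=0$. The class $\eta$ of $\xi w^{-1}$ in \eqref{graph} is non-zero. It is killed by $z-\lambda$, since $(w+t-\lambda)\xi w^{-1}=\xi\in N^2[w]$.

The closed sets $V(\m S)\subseteq V(I)$ give an exact sequence of $S$-modules
\[
H^3_\m(A)[z]\rt H^3_I(S)\rt H^3_Z(U\times\Aone,\OO)\rt H^4_\m(A)[z].
\]
The first term is zero because $A$ is Cohen-Macaulay. The monic polynomial $z-\lambda$ acts injectively on the last term. Hence $\eta$ lies in $H^3_I(S)$. It is killed by $z-\lambda$ and by a power of $\m$. So the maximal ideal $(\m,z-\lambda)$ is associated to $H^3_I(S)$.

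(2) Put $R=A[u,v]$, and identify $R_u$ with $S[u,u^{-1}]$ by setting $z=v/u$. Let $\fb$ be the prime ideal $IR_u\cap R$. Then $H^3_\fb(R)_u=H^3_I(S)[u,u^{-1}]$. So for each $\lambda$ as in (1), the prime $P_\lambda=(\m,v-\lambda u)$ is associated to $H^3_\fb(R)$.

Put $I'=\fb S'$. The map $R\rt S'$ is flat, so $S'/P_\lambda S'\cong K[[u]]$ embeds in $H^3_{I'}(S')$. Thus the distinct primes $P_\lambda S'$ are associated to $H^3_{I'}(S')$. Finally $\fb\subseteq\m R$, and $S'$ is faithfully flat over $R_{(\m,u,v)}$. Hence $I'\cap R=\fb$, and so $I'\cap A_\m=(I\cap A)A_\m$.
\end{proof}

\begin{remark}\label{robbins}
The paper \cite{R2} announces finiteness of associated primes for polynomial and power series rings over normal isolated singularities of any dimension in characteristic zero. Theorem \ref{main-2} is incompatible with that statement in dimension four. I quote the statement from my recollection of the abstract, and I have not examined its proof. No result of \cite{R1} or \cite{R2} is used here.
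\end{remark}

\section{Proof of Corollary \ref{cor}}
Theorem \ref{main} controls one fiber at a time, so we also need finiteness over a dense open subset of the base. We get it by adapting the arguments of \cite{L1} and \cite{HS} to non-reduced rings.

\begin{proposition}\label{generic}
Let $A$ be a complete local ring with perfect residue field and let $\q$ be a minimal prime of $A$. Let $I$ be an ideal of $S=A[X_1,\ldots,X_n]$. Then there is $c\in A\setminus\q$ such that $H^i_I(S)_c$ has finitely many associated primes for all $i$.
\end{proposition}
\begin{proof}
Choose $c$ so that $\q$ is nilpotent in $B=A_c$, and put $C=B/\q B$. We will localize further a finite number of times.

\textit{Case 1:} $k(\q)$ has characteristic zero.\\
As $A$ is local, we may assume $\QQ\subseteq B$. Let $0\neq g\in C[X]$. By the theorems of Bernstein and Kashiwara \cite{Kas}, there is an equation $Q(s)g^{s+1}=\beta(s)g^s$. Here $0\neq\beta(s)\in\QQ[s]$, and $Q(s)$ is a polynomial with coefficients in the Weyl algebra $A_n(k(\q))$. (The Bernstein--Sato polynomial is unchanged by field extension, so this reduces to the complex case.)

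After localizing, $Q(s)$ has coefficients in $A_n(C)$. Then $C[X]_g$ is generated over $A_n(C)$ by a single power of $g$. Filtering by the powers of $\q$, we may therefore assume that every term of the \v{C}ech complex of $B[X]$ on generators of $I$ is finitely generated over the Noetherian ring $A_n(B)$. So $M=H^i_I(B[X])$ is a Noetherian $A_n(B)$-module.

If $P$ is maximal in $\Ass M$, then $H^0_P(M)$ is a non-zero $A_n(B)$-submodule whose only associated prime is $P$. Pass to the quotient and repeat. The process stops, so $\Ass M$ is finite.

\textit{Case 2:} $k(\q)$ has characteristic $p>0$.\\
We have $p^NB=0$ for some $N$. The domain $C$ is $F$-finite, so we may assume that it has a $p$-basis. A ring with a $p$-basis has a flat lift $\widetilde C$ to $\ZZ/p^N$, and this lift is formally smooth over $\ZZ/p^N$; see \cite[\S\S 1.1--1.2]{BeM}. So $\widetilde C\rt C$ lifts to a map $\widetilde C\rt B$, which is finite.

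The localization of $\widetilde C$ at its minimal prime $(p)$ is an Artinian principal ideal ring. So we may assume that the $\widetilde C$-module $B$ is a finite direct sum of modules $\widetilde C/(p^j)$. Put $R=\widetilde C[X]$. The map $\Spec B[X]\rt\Spec R$ is a homeomorphism. It therefore suffices to show that $\Ass_R H^i_\fb(R/p^jR)$ is finite for every ideal $\fb=(f_1,\ldots,f_r)$ of $R$.

By formal smoothness, the Frobenius of $R/pR$ lifts to an endomorphism $\Phi$ of $R$. This map is flat, since it is flat modulo $p$ and $R$ is flat over $\ZZ/p^N$. It induces the identity on $\Spec R$. Hence $\Ass\Phi^*M\subseteq\Ass M$ for every finitely generated $R$-module $M$.

For $f\in R$ and $e\geq N$ we have $\Phi(f^{p^e})=f^{p^{e+1}}$, because $\Phi(f)\equiv f^p$ modulo $p$. Put
\[
M_e=\Ext^i_R\bigl(R/(f_1^{p^e},\ldots,f_r^{p^e}),\,R/p^jR\bigr).
\]
By flatness $M_{e+1}\cong\Phi^*M_e$ for $e\geq N$. As $H^i_\fb(R/p^jR)=\varinjlim M_e$, its associated primes lie in the finite set $\Ass M_N$.
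\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
There is a faithfully flat local extension of $A$ which is complete, has the same dimension, and has algebraically closed residue field. Finiteness of the set of associated primes descends along faithfully flat maps, so we may replace $A$ by this extension. By Proposition \ref{smooth} we may assume that $S$ is a polynomial ring.

By Proposition \ref{generic}, there is a dense open set $\Omega\subseteq\Spec(A)$ over which $H^i_I(S)$ has only finitely many associated primes. The complement of $\Omega$ is a closed subset of dimension at most one in the spectrum of a local ring, so it is finite. For each $\mathfrak p$ in this complement, Theorem \ref{main} applied to $A_{\mathfrak p}$ shows that only finitely many associated primes lie over $\mathfrak p$.
\end{proof}

\end{document}
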